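\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theoremann}{Theorem}
\renewcommand{\thetheoremann}{\Alph{theoremann}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\QC}{\mathsf{QC}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Ki}{K^{\mathrm{inf}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Calk}{Calk}
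\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Local compactness on arithmetic schemes]{Local compactness and $K(1)$-local duality on regular arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular separated scheme of finite type over a ring of $S$-integers. We attach to $X$ a category of derived locally compact $\OO_X$-modules. Its $K$-theory is the $K(1)$-local Anderson dual of $K(X)$ at every prime $p$ invertible on $X$, including $p=2$. This proves a duality conjectured by Braunling. If $p$ is not invertible but the fiber of $X$ at $p$ is proper, the same holds with $K(X)$ replaced by the fiber of the cyclotomic trace.
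\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$, possibly $p=2$. This paper concerns the dualism
\[
\text{finitely generated }\OO_X\text{-modules}\quad\leftrightarrow\quad\text{locally compact }\OO_X\text{-modules}.
\]
For $X=\Spec\OO_S$ and $p$ odd and invertible in $\OO_S$, Braunling proved that the $K$-theories of the two sides are $K(1)$-local Anderson duals \cite{Bra23}. He conjectured that this persists for all regular schemes which are flat, separated and of finite type over $\OO_S$, once the right category of \emph{derived} locally compact modules is found \cite[\S 8.5]{Bra23}. We define such a category $\LC_X$ and prove the duality.

By an \emph{arithmetic scheme} we mean a separated scheme of finite type over $\OO_S$, for some number field and some possibly infinite set $S$ of finite places. Flatness is not required, so varieties over finite fields are included, as are varieties over number fields. We write $\Ki$ for the fiber of the cyclotomic trace $K\to\TC$.

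\begin{theoremann}[Duality]\label{A}
Let $p$ be any prime and $X$ a regular arithmetic scheme.
\begin{enumerate}
\item If $p$ is invertible on $X$, there is a natural equivalence
\[
L_{K(1)}K(\LC_X)\simeq I_{\Z_p}L_{K(1)}K(X).
\]
\item More generally, if $X\otimes\F_p$ is proper over $\F_p$, there is a natural equivalence
\[
L_{K(1)}K(\LC_X)\simeq I_{\Z_p}L_{K(1)}\Ki(X).
\]
\end{enumerate}
If $X$ is of finite type over $\Z$, the duality is mutual.
\end{theoremann}

Here is the definition in brief. Let $\T$ be the category of countable Tate objects over $\Z$. It serves as a derived version of locally compact abelian groups modulo real vector spaces. Then $\LC_X$ is the internal Hom from $\Ind\Perf(X)$ to $\Ind\T$, formed among \emph{dualizable} categories. The duality comes from the evaluation functor
\[
\LC_X\otimes\Ind\Perf(X)\longrightarrow\Ind\T,
\]
followed by a trace map. No compactification enters the definition. The extension functors, pullbacks and pushforwards predicted in \cite{Bra23} all exist, and the duality exchanges them (Cor.~\ref{transfers}).

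For number rings we recover the $K$-theory of the category $\mathsf{LCA}^\circ_{\OO_S}$ of \cite{Bra23} after $p$-completion. Hence the main theorem of that paper extends to $p=2$ and to $\frac1p\notin\OO_S$ (Cor.~\ref{numberrings}).

The proof rests on a computation which needs no localization of spectra.

\begin{theoremann}\label{B}
Let $X$ be regular, separated and of finite type over $\Z$. Suppose $X=Y\setminus D$, where $Y$ is proper over $\Z$ and $D$ is an effective Cartier divisor. The scheme $Y$ may be arbitrarily singular along $D$. Then there is a fiber sequence
\[
K(Y)\longrightarrow\lim_nK(nD)\longrightarrow K(\LC_X).
\]
\end{theoremann}

The compact objects of $\LC_X$ are the functors $\Perf(X)\to\T$. This is Clausen's definition of locally compact modules \cite{Cla17}, with $\T$ in place of $\mathsf D^b(\mathsf{LCA})$. One might hope that these objects suffice. They do not.

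\begin{theoremann}\label{C}
Let $X=\mathbf A^2_{\F_\ell}$ with $\ell\neq p$. Then $\pi_0\big(L_{K(1)}K(\Fun_\Z(\Perf X,\T))/p\big)$ is infinite. In particular, Theorem~\ref{A} fails if $\LC_X$ is replaced by its compact objects.
\end{theoremann}

The subject goes back to Clausen \cite{Cla17}, whose use of functor categories and evaluation pairings we follow, and to Blumberg--Mandell \cite{BM20}, who proved $K$-theoretic Poitou--Tate duality for $\OO_F[\frac1p]$ with $p$ odd. Cho \cite{Cho25} extended their theorem to $p=2$.

The closest earlier result is \cite{Bra25}. It proves the duality for $X$ \emph{smooth and proper} over $\OO_S$, with $S$ finite and $p$ odd and invertible, and it names the removal of properness, smoothness, finiteness of $S$ and oddness of $p$ as further goals. Theorem~\ref{A} removes all four. That paper also shows that honest locally compact sheaves are the wrong model. Theorem~\ref{C} is a counterpart for derived ones.

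On the categorical side we rely heavily on Efimov \cite{Efi25a,Efi25b}. In his terms $\Sigma^{-1}K(\LC_X)$ is the $K$-homology of $X$ over $\Z$. He computes $K$-homology as in Theorem~\ref{B} for smooth $X$ with a smooth compactification \cite[Thm.~10.12]{Efi25b}, and he sketches the smooth case without one. Like \cite{BM20,Bra23,Bra25}, we deduce the spectral duality from duality in \'etale cohomology, for which see \cite{Mil06,GS18}.

We proceed as follows:
\begin{enumerate}
\item In \S\ref{sec:lc} we define $\LC_X$ and prove Theorem~\ref{B}. Neeman's theorem on strong generators takes the place of resolution of singularities.
\item In \S\ref{sec:descent} we express both sides of the duality through \'etale sheaves on $Y$.
\item In \S\ref{sec:trace} we construct the trace map from the reciprocity law, for all $p$ at once.
\item In \S\ref{sec:duality} we prove Theorem~\ref{A}. At $p=2$ we remove the real points by multiplying $X$ with an anisotropic conic.
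\item Appendix~\ref{app} proves Theorem~\ref{C}.
\end{enumerate}
We do not treat non-proper fibers at $p$. For singular schemes we only obtain Cor.~\ref{singular}.

\section{Philosophy}

This section is motivation and is not used in the proofs. A locally compact abelian group is built from a discrete group, a compact group and a real vector space. Once real vector spaces are discarded, the circle becomes $\Z[1]$, and the Pontryagin dual of a discrete group $N$ becomes $R\Hom(N,\Z)[1]$. What remains are extensions of discrete complexes by duals of discrete complexes. These are Tate objects.

An $\OO_X$-module in Tate objects has a discrete part, a compact part, and a part living at infinity. The first two are removed by Eilenberg swindles. So one expects the $K$-theory of a punctured formal neighborhood of infinity, taken modulo $K(X)$.

In dimension one this neighborhood consists of local fields, and perfect complexes describe it well. In higher dimensions it carries too many unrelated line bundles, which is the reason for Theorem~\ref{C}. The known remedy in formal geometry, due to Clausen--Scholze and Efimov, is to admit nuclear modules. The dualizable internal Hom does this without mentioning infinity.

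\section{Setting the stage}

\subsection{Conventions}
We abbreviate $L:=L_{K(1)}$. For a spectrum $A$ put $A/p^\infty:=A\otimes\mathbb S\Q_p/\Z_p$. The functor $A\mapsto LA/p$ commutes with colimits and kills spectra which are bounded above.

Let $I$ be the Brown--Comenetz dual of the sphere, and put $I_{\Z_p}A:=F(A/p^\infty,I)$. A map $A\to I_{\Z_p}\mathbb S$ is thus the same as a homomorphism $\pi_0(A/p^\infty)\to\Q_p/\Z_p$. We have $(I_{\Z_p}A)/p\simeq F(A/p,I)$. This identification uses $F(\mathbb S/p,\mathbb S/p^\infty)\simeq\mathbb S/p$, that is, the evaluation map
\begin{equation}\label{m}
m\colon\mathbb S/p\otimes\mathbb S/p\longrightarrow\mathbb S/p^\infty ,
\end{equation}
which is injective on $\pi_0=\Z/p$.

$K$-theory is non-connective. Localizing invariants are extended to dualizable categories as in \cite{Efi24}. The cyclotomic trace is multiplicative \cite{BGT14}, so there are natural pairings $K(\mathsf A)\otimes\Ki(\mathsf B)\to\Ki(\mathsf A\otimes\mathsf B)$. On $\Z[\frac1p]$-linear categories $\TC/p$ vanishes, so $L\Ki=LK$. Thus part (1) of Theorem~\ref{A} is a special case of part (2).

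Small stable categories and their quotients are idempotent complete. Let $B$ be separated of finite type over $\Z$. We write $\QC(B)=\Ind\Perf(B)$ and $\Calk(B):=\QC(B)^{\omega_1}/\Perf(B)$. A small $B$-linear category is called \emph{proper} if it is countable and its Hom complexes are perfect over $B$.

For a small $B$-linear $\C$ and a dualizable $B$-linear $\mathsf E$, let $H_B(\C,\mathsf E)$ be the dualizable internal Hom \cite[\S3]{Efi25a}. It is characterized by
\[
\Fun^{LL}_B(\mathsf A,H_B(\C,\mathsf E))\simeq\Fun^{LL}_B(\mathsf A\otimes_B\Ind\C,\mathsf E)
\]
for dualizable $\mathsf A$, where $LL$ indicates functors with a continuous right adjoint. Its compact objects are $\Fun_B(\C,\mathsf E^\omega)$. A \emph{quotient functor} is such a functor whose right adjoint is fully faithful. If $f$ and $gf$ are quotient functors, so is $g$.

\subsection{Results we use}
The first four are due to Efimov.
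\begin{itemize}
\item[(E1)] If $\C$ is proper, $H_B(\C,-)$ preserves short exact sequences \cite[\S3]{Efi25a}.
\item[(E2)] For a Cartier divisor $D\subset B$ we have $K(H_B(\Perf_DB,\QC(B)))\simeq\lim_nK(nD)$ \cite[\S\S3, 6]{Efi25a}. This is stated there for affine $B$. Both sides satisfy Zariski descent, the left one by (E1).
\item[(E3)] For $\C$ proper over $\Z$, the spectrum $K(H_\Z(\C,\QC(\Z)))$ is the mapping spectrum from $\C$ to $\Perf(\Z)$ in $\Z$-linear localizing motives \cite[\S4]{Efi25b}. In particular, it takes increasing unions of proper categories to limits.
\item[(E4)] If the small stable category $\mathsf D$ has countable colimits, then $\Fun^{LL}(\mathsf A,\Ind\mathsf D)$ is the category of functors $\mathsf A^{\omega_1}\to\mathsf D$ preserving countable colimits \cite[\S1]{Efi24}.
\item[(N)] For $Y$ separated of finite type over $\Z$ there are $G\in\mathsf D^b_{\mathrm{coh}}(Y)$ and $n\geq1$ such that every object of $\QC(Y)$ is a retract of an $n$-fold extension of direct sums of shifts of $G$ \cite[Thm.~2.3]{Nee21}.
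\end{itemize}
We also need the following facts about $K$-theory.
\begin{itemize}
\item[(K1)] Let $Y$ be noetherian of finite dimension, with residue fields of bounded virtual $p$-cohomological dimension. Any $L_1$-local localizing invariant of $\Perf(Y)$-linear categories, finitary or not, defines an \'etale hypersheaf on $Y$ \cite[Thm.~7.14]{CM21}. Where $p$ is invertible, the homotopy sheaves of $LK/p^k$ ($1\le k\le\infty$) are $\Z/p^k(i)$ in degree $2i$, with the usual products, and zero in odd degrees \cite{Tho85}.
\item[(K2)] $LK(R)\simeq LK(R[\frac1p])$ for every ring $R$ \cite[Thm.~1.1]{BCM20}. Hence $LK$ and $L\Ki$ vanish on $\F_p$-algebras.
\item[(K3)] $\Ki$ is invariant under nilpotent extensions \cite{DGM13}. On commutative rings, $\Ki/p$ commutes with filtered colimits. For a henselian pair $(R,J)$, the map $\Ki(R)/p\to\Ki(R/J)/p$ is an isomorphism in degrees $\geq2$ \cite{CMM21}.
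\item[(K4)] If $R$ is noetherian and $J$-adically complete, and $R/p$ is $F$-finite, then $\TC(R)/p\simeq\lim\TC(R/J^n)/p$ \cite{DM17}. The same holds for connective $K$-theory \cite{CMM21}.
\item[(K5)] For finitely generated fields $\kappa$ of transcendence degree $\le d$, the fiber of $\Ki(\kappa)/p\to L\Ki(\kappa)/p$ is bounded above by a constant depending only on $d$. In characteristic $\neq p$ this is the Quillen--Lichtenbaum theorem \cite{RO06}, \cite[Thm.~1.2]{CM21}. In characteristic $p$ both $K(\kappa)/p$ and $\TC(\kappa)/p$ vanish above degree $d$ \cite{GL00,GH99}.
\end{itemize}

\section{Computations on the locally compact side}\label{sec:lc}

\subsection{The category}
Put $\mathsf D:=\QC(\Z)^{\omega_1}$, the category of countable complexes, and $N^*:=R\Hom(N,\Z)$. Let $\widetilde\T$ be the stable category of triples $(M,N,\varphi)$ with $M\in\mathsf D$, $N\in\mathsf D^{op}$ and $\varphi\colon M\otimes N\to\Z$. Its mapping spectra are
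\begin{equation}\label{homT}
\Hom((M,N,\varphi),(M',N',\varphi'))=\Hom(M,M')\times_{\Hom(M\otimes N',\Z)}\Hom(N',N).
\end{equation}
One should picture a triple as the cone of a map from the discrete object $M$ to the compact object $N^*$. Perfect complexes embed fully faithfully via $P\mapsto(P,P^*,\mathrm{ev})$.

\begin{definition}
Put $\T:=\widetilde\T/\Perf(\Z)$. For a small $\Z$-linear category $\C$ put $\LC(\C):=H_\Z(\C,\Ind\T)$. For a scheme $X$ and a closed subset $W$ put
\[
\LC_X:=\LC(\Perf X),\qquad\LC_{X,W}:=\LC(\Perf_WX).
\]
\end{definition}

There is a short exact sequence $\mathsf D^{op}\to\widetilde\T\to\mathsf D$, given by $N\mapsto(0,N)$ and $(M,N,\varphi)\mapsto M$. Every localizing invariant kills both ends by an Eilenberg swindle, so it kills $\widetilde\T$. Hence $\Ki(\T)\simeq\Sigma\Ki(\Z)$, and evaluation defines a pairing
\begin{equation}\label{pairing}
K(\LC(\C))\otimes\Ki(\C)\longrightarrow\Ki(\T)\simeq\Sigma\Ki(\Z)
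\end{equation}
whose adjoint is natural in $\C$. The functor $\widetilde\T\to\mathsf D$ induces $\T\to\Calk(\Z)$, which kills the compact part.

\subsection{Localization}
The case of Calkin categories in the next lemma is part of Efimov's theory \cite[\S4]{Efi25b}. We need $\T$ as well, and one argument covers both.

\begin{lemma}\label{exact}
Let $(B,\widetilde{\mathsf Q})$ be either $(\Spec\Z,\widetilde\T)$ or $(B,\QC(B)^{\omega_1})$ for any $B$. Put $\mathsf Q:=\widetilde{\mathsf Q}/\Perf(B)$. Let $i\colon\C'\subseteq\C$ be a full inclusion of proper $B$-linear categories. Then there is a natural fiber sequence
\[
K(H_B(\C/\C',\Ind\mathsf Q))\longrightarrow\Sigma K(H_B(\C,\QC(B)))\longrightarrow\Sigma K(H_B(\C',\QC(B))).
\]
\end{lemma}

\begin{proof}
(Step 1) We claim that $H_B(\C,\Ind\widetilde{\mathsf Q})=\Ind\Fun_B(\C,\widetilde{\mathsf Q})$, and that its $K$-theory vanishes.

Suppose first that $\widetilde{\mathsf Q}$ has countable colimits. By (E4), functors from $\mathsf A$ into either category correspond to $B$-bilinear functors $\mathsf A^{\omega_1}\times\C\to\widetilde{\mathsf Q}$ preserving countable colimits in the first variable. So the two categories agree, and the $K$-theory vanishes by a swindle. Passing to dual categories is a symmetric monoidal involution, so the same holds for $\mathsf D^{op}$.

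For $\widetilde\T$, (E1) now gives a short exact sequence
\[
\Ind\Fun_\Z(\C,\mathsf D^{op})\to H_\Z(\C,\Ind\widetilde\T)\to\Ind\Fun_\Z(\C,\mathsf D).
\]
The compact objects on the right lift to compact objects in the middle via $M\mapsto(M,0)$. So the middle term is compactly generated, and the claim follows.

(Step 2) We claim that restriction $i^*\colon\Fun_B(\C,\widetilde{\mathsf Q})\to\Fun_B(\C',\widetilde{\mathsf Q})$ is a Verdier quotient. For $\QC(B)^{\omega_1}$ it has a fully faithful left adjoint, the left Kan extension $i_!$. This preserves countable values because $\C'$ is countable.

A functor $\C\to\widetilde\T$ is a triple $(M,N,\varphi)$ with $M\colon\C\to\mathsf D$, $N\colon\C^{op}\to\mathsf D$ and $\varphi\colon M\otimes_\C N\to\Z$. Let $\mathsf A_1$ consist of the triples with $i_!i^*M\simeq M$. Let $\mathsf A_2\subseteq\mathsf A_1$ consist of those for which also $i_!i^*N\simeq N$. We have $i_!M_0\otimes_\C N=M_0\otimes_{\C'}i^*N$. Together with \eqref{homT} this shows:
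\begin{itemize}
\item $(M,N)\mapsto(i_!i^*M,N)$ is right adjoint to the inclusion of $\mathsf A_1$;
\item $(M,N)\mapsto(M,i_!i^*N)$ is left adjoint to the inclusion $\mathsf A_2\subseteq\mathsf A_1$;
\item $i^*$ identifies $\mathsf A_2$ with $\Fun_\Z(\C',\widetilde\T)$.
\end{itemize}
Thus $i^*$ is a composite of two Verdier quotients.

(Step 3) By (E1), the sequence
\[
H_B(\C,\QC(B))\to H_B(\C,\Ind\widetilde{\mathsf Q})\to H_B(\C,\Ind\mathsf Q)
\]
is short exact. By Step 1 we get $K(H_B(\C,\Ind\mathsf Q))\simeq\Sigma K(H_B(\C,\QC(B)))$. The same holds for $\C'$. Combining these sequences with Step 2 shows that $H_B(\C,\Ind\mathsf Q)\to H_B(\C',\Ind\mathsf Q)$ is a quotient functor. Its kernel is $H_B(\C/\C',\Ind\mathsf Q)$, because the internal Hom takes colimits in the first variable to limits. Now apply $K$.
\end{proof}

An arithmetic scheme $X$ can be written as $X=\bigcap_iX_i$, where $X_i=X_0\otimes\OO_{S_i}$ is of finite type over $\Z$ and the finite sets $S_i$ exhaust $S$. If $X$ is regular, we may replace $X_0$ by its regular locus.

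\begin{corollary}\label{loc}
Let $X=\bigcap X_i$ be an arithmetic scheme and $W\subseteq X$ closed.
\begin{enumerate}
\item $K(\LC_{X\setminus W})\to K(\LC_X)\to K(\LC_{X,W})$ is a fiber sequence.
\item $K(\LC_X)\simeq\lim_iK(\LC_{X_i})$.
\item $\LC_X\to H_\Z(\Perf X,\Ind\Calk\Z)$ is an equivalence on $K$-theory.
\end{enumerate}
\end{corollary}

\begin{proof}
By Nagata's theorem, $X_0$ is open in a proper $\Z$-scheme $Y$. Let $\C'\subseteq\C''\subseteq\Perf Y$ consist of the complexes which vanish on $X$, respectively on $X\setminus W$. All three categories are proper over $\Z$. By \cite{TT90} the three quotients are $\Perf X$, $\Perf(X\setminus W)$ and $\C''/\C'=\Perf_WX$. So (1) and (3) follow from Lemma~\ref{exact}. For (2), apply (E3) to $\C'=\bigcup_i\Perf_{Y\setminus X_i}Y$.
\end{proof}

\subsection{The main fiber sequence}
A \emph{compactification} of $X$ is a pair $(Y,D)$ as in Theorem~\ref{B}. One always exists, by Nagata's theorem and a blow-up. Write $u\colon X\to Y$ for the inclusion, $f\colon Y\to\Spec\Z$ for the structure map, and $s$ for the canonical section of $\OO(D)$.

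The next proposition is where regularity enters. The idea of obtaining uniform annihilators from strong generators is familiar from commutative algebra \cite{IT16}.

\begin{proposition}\label{compare}
If $X$ is regular, then $f_*\colon\Calk Y\to\Calk\Z$ induces an equivalence
\[
H_Y(\Perf X,\Ind\Calk Y)\xrightarrow{\ \sim\ }H_\Z(\Perf X,\Ind\Calk\Z).
\]
\end{proposition}

\begin{proof}
(Step 1) Put $\mathsf E:=H_\Z(\Perf Y,\Ind\Calk\Z)$. Since $H_\Z(\Perf Y,-)$ is right adjoint to restriction of scalars, the target in our claim is $H_Y(\Perf X,\mathsf E)$. The comparison is induced by the $Y$-linear functor
\[
\pi\colon\Ind\Calk Y\to\mathsf E,\qquad M\mapsto\big(P\mapsto R\Gamma(Y,P\otimes M)\big).
\]
We have $\Fun_\Z(\Perf Y,\mathsf D)=\QC(Y)^{\omega_1}$. So by Steps 1 and 3 of Lemma~\ref{exact}, $\Ind(\QC(Y)^{\omega_1})\to\mathsf E$ is a quotient functor. Hence so is $\pi$. It suffices to show that $\pi$ induces an equivalence on $\Fun^{LL}_Y(\mathsf A,-)$ for every dualizable $X$-linear category $\mathsf A$.

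(Step 2) For $M,N\in\QC(Y)$, let $\Theta(M,N)$ be the fiber of
\[
\Hom_{\QC(Y)/\Perf Y}(M,N)\longrightarrow\Hom_{\Fun_\Z(\Perf Y,\,\QC(\Z)/\Perf\Z)}(\pi M,\pi N).
\]
The large quotients appearing here contain the countable ones fully faithfully. Say that $M$ has \emph{exponent} $r$ if
\[
s^r\colon\pi_*\Theta(M((k+r)D),N)\longrightarrow\pi_*\Theta(M(kD),N)
\]
vanishes for all $k\in\Z$ and all $N$. We claim that a single $r$ works for all $M$.

Suppose first that $M=P\otimes A$ with $P\in\Perf Y$ and $A\in\QC(\Z)$. Then both Hom spectra equal $\Hom_{\QC(\Z)/\Perf\Z}(A,R\Gamma(P^\vee\otimes N))$. For the first, this holds because the adjoint functors $P\otimes-$ and $R\Gamma(P^\vee\otimes-)$ both preserve perfect complexes. For the second it is the Yoneda lemma. So $\Theta(P\otimes A,N)=0$.

Now take $G$ and $n$ as in (N). Since $X$ is regular, $G|_X$ is perfect. By \cite{TT90} it is a retract of $P|_X$ for some $P\in\Perf Y$. For bounded coherent complexes we have $\Hom(F|_X,F'|_X)=\colim_k\Hom(F,F'(kD))$. Clearing denominators in the retraction, we find that $s^c\colon G\to G(cD)$ factors through a perfect complex for some $c$.

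By the previous paragraph, every $G\otimes A$ then has exponent $c$. This covers all direct sums of shifts of $G$. Exponents add in extensions and pass to retracts. So $r:=cn$ works for all $M$.

(Step 3) Let $y\in\Ind\Calk Y$ and $y':=\fib(y\to\pi^R\pi y)$. For $M\in\QC(Y)^{\omega_1}$, the spectrum $\Hom(M,y')$ is a filtered colimit of retracts of spectra $\Theta(M,N)$, naturally in $M$. By Step 2, the homotopy groups of the tower $\Hom(M(kD),y')$ are pro-zero. Hence
\[
\Hom(M\otimes u_*\OO_X,y')=\lim_k\Hom(M(kD),y')=0.
\]
Call an object \emph{local} if $s$ acts invertibly on it. Local objects are generated under colimits by the $M\otimes u_*\OO_X$. Every object of $\ker\pi$ has the form $y'$. So there are no nonzero maps from local objects to $\ker\pi$. In particular $\ker\pi\otimes_Y\QC(X)=0$, and $\pi$ is an equivalence on local objects.

A continuous $Y$-linear functor out of $\mathsf A$ takes local values. So $\Phi\mapsto\pi\Phi$ is an equivalence between the categories of continuous $Y$-linear functors from $\mathsf A$ to $\Ind\Calk Y$ and to $\mathsf E$. Moreover $\Phi^R$ kills $\ker\pi$. Therefore
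\[
\Phi^R=(\pi\Phi)^R\circ\pi\qquad\text{and}\qquad(\pi\Phi)^R=\Phi^R\circ\pi^R .
\]
As $\pi$ and $\pi^R$ are continuous, $\Phi^R$ is continuous if and only if $(\pi\Phi)^R$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Cor.~\ref{loc}(3) and Prop.~\ref{compare},
\[
K(\LC_X)\simeq K(H_Y(\Perf X,\Ind\Calk Y)).
\]
Apply Lemma~\ref{exact} with $B=Y$ and $\Perf_DY\subseteq\Perf Y$, and use (E2).
\end{proof}

\begin{remark}\label{motivic}
Apply Bouis's motivic filtration \cite{Bou24} to $K(Y)$ and to the $K(nD)$. Theorem~\ref{B} then gives a filtration on $K(\LC_X)$ with graded pieces
\[
\cofib\big(\Z(i)^{\mathrm{mot}}(Y)\to\lim_n\Z(i)^{\mathrm{mot}}(nD)\big)[2i].
\]
This is a filtration of the kind requested in part (4) of the conjecture in \cite[\S8.5]{Bra23}. We do not study its dependence on $(Y,D)$.
\end{remark}

\section{Descent}\label{sec:descent}

In this section $X$ is regular of finite type over $\Z$, with compactification $(Y,D)$. We assume that $W:=X\otimes\F_p$ is proper. Then $W$ and $D$ are disjoint closed subsets of $Y$, and their joint complement is $X^\circ:=X[\frac1p]$. Write $j\colon X^\circ\to X$ and $w:=uj$.

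For $V$ \'etale, separated and of finite type over $Y$, put
\[
K_c(V):=\Sigma^{-1}K(H_Y(\Perf X,\Ind\Calk V)).
\]
On $V$-linear categories we have $H_Y(\Perf X,-)=H_V(\Perf X_V,-)$. So Lemma~\ref{exact} and (E2) give
\begin{equation}\label{Kc}
K_c(V)\simeq\fib\big(K(V)\to\lim_nK(nD_V)\big).
\end{equation}
Evaluation defines a pairing, natural in $V$,
\begin{equation}\label{localpairing}
K_c(V)\otimes\Ki(X_V)\longrightarrow\Sigma^{-1}\Ki(\Calk V)\simeq\Ki(V).
\end{equation}
If $V$ lies over $X$, this is the $K(V)$-module structure of $\Ki(V)$.

The functors in Cor.~\ref{loc}(3) and Prop.~\ref{compare} are compatible with evaluation by construction. So under $K(\LC_X)\simeq\Sigma K_c(Y)$, the pairing \eqref{pairing} is the suspension of \eqref{localpairing} for $V=Y$, followed by $f_*\colon\Ki(Y)\to\Ki(\Z)$.

\begin{lemma}\label{inf}
If $V$ lies over $Y\setminus W$, then $K_c(V)/p\simeq\fib\big(\Ki(V)\to\Ki(D_V)\big)/p$.
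\end{lemma}

\begin{proof}
By Zariski descent we may assume $V=\Spec R$. The ideal $J$ of $D_V$ is nilpotent modulo $p$. So $J$-adic completion changes neither the derived reduction of $R$ modulo $p$, nor $\TC(R)/p$. By (K4), $\TC(R)/p\simeq\lim\TC(R/J^n)/p$. Hence modulo $p$ we may replace $K$ by $\Ki$ in \eqref{Kc}. The resulting tower is constant by (K3).
\end{proof}

By (K1) and \eqref{Kc}, the following are \'etale hypersheaves on $Y$:
\[
\cF(V):=LK_c(V),\qquad\cH(V):=L\Ki(X_V),\qquad\cK(V):=L\Ki(V).
\]
On $X^\circ$ all three restrict to the sheaf of rings $\cK^\circ:=LK$.

\begin{lemma}\label{sheaves}
We have $\cF/p\simeq u_!j_*(\cK^\circ/p)$ and $\cH/p\simeq u_*j_!(\cK^\circ/p)$. The pairing $\cF/p\otimes\cH/p\to\cK/p^\infty$ obtained from \eqref{localpairing} and \eqref{m} is the composite
\[
\cF/p\otimes\cH/p\simeq w_!(\cK^\circ/p\otimes\cK^\circ/p)\longrightarrow w_!(\cK^\circ/p^\infty)\longrightarrow\cK/p^\infty,
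\]
where the middle map comes from the product of $\cK^\circ$.
\end{lemma}

\begin{proof}
By (K3), the stalk of $\cK/p$ at a geometric point with residue field $\kappa$ is $L\Ki(\kappa)/p$. By (K2) it vanishes in characteristic $p$. So $\cK/p$ restricts to $j_!(\cK^\circ/p)$ on $X$, which gives the formula for $\cH/p$.

On $X$ we have $\cF=LK$, and this is $j_*\cK^\circ$ by (K2). By Lemma~\ref{inf}, the stalk of $\cF/p$ at a point of $D$ is the fiber of $L\Ki(R)/p\to L\Ki(R/J)/p$ for a strictly henselian local ring $R$ and a proper ideal $J$. It vanishes by (K3). This gives the formula for $\cF/p$.

Consequently $\cF/p\otimes\cH/p$ has zero stalks on $D\cup W$, so it is extended by zero from $X^\circ$. A map out of it is determined by its restriction to $X^\circ$, where the pairing is the product.
\end{proof}

\begin{lemma}\label{QL}
For $V$ of finite type over $\Z$ of dimension $\le d$, the fiber of $\Ki(V)/p\to L\Ki(V)/p$ is bounded above by a constant depending only on $d$.
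\end{lemma}

\begin{proof}
The fiber is a Nisnevich sheaf, and the Nisnevich topos of $V$ is hypercomplete. So it suffices to bound the stalks. By (K3), these agree in high degrees with the values on the residue fields. Now apply (K5).
\end{proof}

\section{The trace map}\label{sec:trace}

Write $k_n(R):=\pi_n(LK(R)/p^\infty)$. For a prime $\ell\neq p$, restriction of scalars $\Perf\F_\ell\to\Perf\Z$ induces
\[
\delta_\ell\colon k_{-1}(\F_\ell)=H^1(\F_\ell,\Q_p/\Z_p)\longrightarrow\pi_{-1}(L\Ki(\Z)/p^\infty).
\]

\begin{proposition}\label{trace}
There is a homomorphism $\tau\colon\pi_{-1}(L\Ki(\Z)/p^\infty)\to\Q_p/\Z_p$ such that $\tau\delta_\ell$ is bijective for all $\ell\neq p$.
\end{proposition}

\begin{proof}
(Step 1) Let $R$ be one of the rings $\Z[\frac1{pN}]$, $\Z_\ell$, $\Q_\ell$, $\Q_p$, $\R$. By (K1), the Postnikov tower provides natural maps
\[
\mathrm{rk}\colon k_0(R)\to H^0(R,\Q_p/\Z_p),\qquad\beta\colon\ker(\mathrm{rk})\to H^2(R,\Q_p/\Z_p(1)).
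\]
For $\Q_\ell$, which has cohomological dimension two, $\beta$ is bijective. For $\Z_\ell$ the rank is bijective. For $\R$ it is bijective as well, since $LK(\R)$ is the $p$-completion of $KO$ \cite{Sus84} and $\pi_{-1}KO=0$.

The map $k_{-1}(\Z_\ell)\to k_{-1}(\Q_\ell)$ is the injection $H^1(\Z_\ell,\Q_p/\Z_p)\to H^1(\Q_\ell,\Q_p/\Z_p)$. So in the localization sequence of $\Z_\ell$, the boundary map $\partial_\ell$ restricts to an isomorphism from $\ker(\mathrm{rk})\subseteq k_0(\Q_\ell)$ onto $k_{-1}(\F_\ell)$. Using the local invariant, we obtain isomorphisms
\[
t_\ell:=\inv_\ell\circ\beta\circ\partial_\ell^{-1}\colon k_{-1}(\F_\ell)\xrightarrow{\ \sim\ }\Q_p/\Z_p .
\]

(Step 2) Suppose $\sum_{\ell\mid N}\delta_\ell(a_\ell)=0$, with $N$ prime to $p$. We claim that $\sum t_\ell(a_\ell)=0$.

By (K2) and (K3), $L\TC(\Z[\frac1N])=L\TC(\Z_p)\simeq LK(\Q_p)$. So the localization sequence for $L\Ki$ reads
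\[
\bigoplus_{\ell\mid N}LK(\F_\ell)\longrightarrow L\Ki(\Z)\longrightarrow\fib\big(LK(\Z[\tfrac1{pN}])\to LK(\Q_p)\big).
\]
Hence there is $x\in k_0(\Z[\frac1{pN}])$ with $x|_{\Q_p}=0$ and $\partial_\ell(x|_{\Q_\ell})=a_\ell$ for all $\ell\mid N$. Since $x|_{\Q_p}=0$, the rank of $x$ is zero. By Step 1 this forces $x|_\R=0$. So the Brauer class of $\beta(x)$ has trivial invariants at $p$, at $\infty$, and at all primes not dividing $pN$. The reciprocity law gives
\[
\sum_\ell t_\ell(a_\ell)=\sum_\ell\inv_\ell\beta(x)=0 .
\]

Thus $\sum t_\ell$ descends to the image of $\sum\delta_\ell$. As $\Q_p/\Z_p$ is injective, it extends to the desired $\tau$.
\end{proof}

Fix such a $\tau$ and regard it as a map $\Sigma L\Ki(\Z)\to I_{\Z_p}\mathbb S$. It plays the role of the traces in \cite{BM20,Cho25}. Composing it with the $K(1)$-localization of \eqref{pairing} and taking the adjoint, we get
\[
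\alpha_\C\colon LK(\LC(\C))\longrightarrow I_{\Z_p}L\Ki(\C),
\]
naturally in $\C$. We write $\alpha_X$ when $\C=\Perf X$.

\section{Duality}\label{sec:duality}

\subsection{Schemes without real points}
Keep the setting of \S\ref{sec:descent}. In this subsection assume in addition that
\begin{equation}\label{noreal}
p\text{ is odd, or }Y(\R)=\varnothing.
\end{equation}
Then the schemes \'etale over $Y$ have uniformly bounded $p$-cohomological dimension. Assume also that $X$ is connected and $X^\circ\neq\varnothing$. Put $d:=\dim X^\circ$ and $H^a_c(-):=H^a(Y,w_!-)$. We first record the classical duality in the form we need.

\begin{lemma}\label{AV}
\begin{enumerate}
\item $H^a_c(\Q_p/\Z_p(i))=0$ for $a>2d+1$, and $H^{2d+1}_c(\Q_p/\Z_p(d))\cong\Q_p/\Z_p$.
\item For every closed point $x\in X^\circ$, the map $H_x^{2d+1}(X^\circ,\Q_p/\Z_p(d))\to H_c^{2d+1}(\Q_p/\Z_p(d))$ is bijective.
\item For all $a,i$, the cup product
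\[
H^a(Y,u_!Rj_*\Z/p(i))\times H^{2d+1-a}(Y,Ru_*j_!\Z/p(d-i))\to H^{2d+1}_c(\Q_p/\Z_p(d))
\]
is a perfect pairing of finite groups.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\colon X^\circ\to\Spec\Z[\frac1p]$ and $\Lambda=\Z/p^k$. Absolute purity \cite[Exp.~XVI]{ILO14} gives $Rg^!\Lambda(1)\simeq\Lambda(d)[2d-2]$. For a constructible complex $M$ of $\Lambda$-modules, apply Artin--Verdier duality \cite[II.3]{Mil06} to $Rg_!M$. The Tate cohomology at the real place vanishes, because either $p$ is odd or complex conjugation acts freely on $Y(\mathbf C)$. We get perfect pairings of finite groups
\[
H^a_c(M)\times\operatorname{Ext}^{2d+1-a}_{X^\circ,\Lambda}(M,\Lambda(d))\longrightarrow H^{2d+1}_c(\Lambda(d))\cong\Lambda .
\]
This gives (1). It also gives (2), since by purity at $x$ the map in question is dual, at each finite level, to $H^0(X^\circ,\Lambda)\to H^0(x,\Lambda)$. It gives (3) when $W=\varnothing$.

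In general $W$ is open and closed in $Y\otimes\F_p$. So it is the special fiber of an open and closed subscheme of $Y\otimes\Z_p$, and this subscheme lies in $X\otimes\Z_p$. Its generic fiber $E$ is smooth and proper over $\Q_p$ of dimension $d-1$.

For $M=\Z/p(i)$, the maps $w_!M\to u_!Rj_*M$ and $Ru_*j_!M\to Rw_*M$ both have cone $(Rj_*M)|_W$. By proper base change its cohomology is $H^*(E,M)$. The pairing
\[
H^a(E,\Z/p(i))\times H^{2d-a}(E,\Z/p(d-i))\to H^{2d}(E,\Q_p/\Z_p(d))\xrightarrow{\partial}H^{2d+1}_c(\Q_p/\Z_p(d))
\]
is perfect by Poincar\'e duality and local Tate duality \cite[I.2]{Mil06}, because the global invariant restricts to the local one. The cup products map one of the two long exact sequences to the dual of the other, up to sign. So (3) follows from the five lemma.
\end{proof}

\begin{proposition}\label{core}
Under these assumptions $\alpha_X$ is an equivalence, and the homotopy groups of $L\Ki(X)/p$ are finite.
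\end{proposition}

\begin{proof}
(Step 1) Filter the sheaves of Lemma~\ref{sheaves} by the Whitehead tower of $\cK^\circ$ with coefficients:
\begin{align*}
A^a&:=\Gamma(Y,u_!j_*\tau_{\geq2a}(\cK^\circ/p)),\\
B^b&:=\Gamma(Y,u_*j_!\tau_{\geq2b}(\cK^\circ/p)),\\
C^c&:=\Gamma(Y,w_!\tau_{\geq2c}(\cK^\circ/p^\infty)).
\end{align*}
All functors involved are left $t$-exact and have finite cohomological amplitude. So these filtrations are finite in each degree. Their colimits are $A=\Sigma^{-1}LK(\LC_X)/p$, $B=L\Ki(X)/p$ and $C=\Gamma(Y,w_!\cK^\circ/p^\infty)$.

The Whitehead tower is multiplicative, so there is a filtered pairing $A^a\otimes B^b\to C^{a+b}$. On graded pieces it induces the cup products of Lemma~\ref{AV}(3). By Lemma~\ref{sheaves}, the map $\Sigma^{-1}\alpha_X/p$ is adjoint to the composite of $A\otimes B\to C$ with
\[
t\colon C\longrightarrow L\Ki(Y)/p^\infty\xrightarrow{f_*}L\Ki(\Z)/p^\infty\xrightarrow{\tau}\Sigma^{-1}I .
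\]
By Lemma~\ref{AV}(1), $C^{d+1}$ is $1$-connective. Hence $t$ factors uniquely through $C/C^{d+1}$, and it induces a homomorphism
\[
\bar t\colon H^{2d+1}_c(\Q_p/\Z_p(d))=\pi_{-1}C^d\longrightarrow\Q_p/\Z_p .
\]

(Step 2) We claim that $\bar t$ is bijective. Pick a closed point $x\in X^\circ$, with residue field $\kappa$ of characteristic $\ell$. By purity, $H^a_x(X^\circ,\Q_p/\Z_p(i))$ vanishes unless $a\in\{2d,2d+1\}$. Therefore
\[
H^{2d+1}_x(X^\circ,\Q_p/\Z_p(d))\cong\pi_{-1}\Gamma_x(\tau_{\geq2d}(\cK^\circ/p^\infty))\cong\pi_{-1}\Gamma_x(\cK^\circ/p^\infty).
\]
Since $Y$ is regular at $x$, d\'evissage gives $\Gamma_x(\cK^\circ)=LK(\Perf_xY)\simeq LK(\kappa)$. So the group above is $k_{-1}(\kappa)$.

The composite $\Perf\kappa\to\Perf Y\to\Perf\Z$ is restriction of scalars. By Lemma~\ref{AV}(2), $\bar t$ is thus identified with
\[
k_{-1}(\kappa)\xrightarrow{\ \mathrm{transfer}\ }k_{-1}(\F_\ell)\xrightarrow{\ \tau\delta_\ell\ }\Q_p/\Z_p .
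\]
The second map is bijective by Prop.~\ref{trace}.

The first map comes from a map of \'etale sheaves on $\Spec\F_\ell$. On stalks it is the sum map $LK(\overline\F_\ell)^{\oplus[\kappa:\F_\ell]}\to LK(\overline\F_\ell)$, so it is surjective on $\pi_0$ with any coefficients. As $H^1(\F_\ell,-)$ is right exact, we get a surjection $H^1(\kappa,\Z/p)\to H^1(\F_\ell,\Z/p)$ of groups of order $p$. These are the $p$-torsion subgroups of $k_{-1}(\kappa)$ and $k_{-1}(\F_\ell)$, which are both isomorphic to $\Q_p/\Z_p$. So the transfer is bijective.

(Step 3) Because $t$ factors through $C/C^{d+1}$, the adjoint of our pairing refines to a map of filtered spectra
\[
A^a\longrightarrow F(B/B^{d+1-a},\Sigma^{-1}I).
\]
Both filtrations are finite in each degree. On $\pi_n$ of the $a$-th graded pieces we get the map
\[
H^{2a-n}(Y,u_!Rj_*\Z/p(a))\longrightarrow\Hom\big(H^{2d+1-2a+n}(Y,Ru_*j_!\Z/p(d-a)),\Q_p/\Z_p\big)
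\]
given by the cup product and $\bar t$. It is bijective by Lemma~\ref{AV}(3) and Step 2. So $\alpha_X/p$ is an equivalence. Both sides of $\alpha_X$ are $p$-complete, so $\alpha_X$ is an equivalence. The finiteness follows from Lemma~\ref{AV}(3) as well.
\end{proof}

\subsection{Proof of the Duality Theorem}

\begin{proof}[Proof of Theorem~\ref{A}]
We show that $\alpha_X$ is an equivalence. Call $\C$ \emph{good} if $\alpha_\C$ is an equivalence. Retracts of good categories are good. By Cor.~\ref{loc}(1), if two of $\Perf_ZX$, $\Perf X$ and $\Perf(X\setminus Z)$ are good for a closed $Z\subseteq X$, then so is the third.

(Step 1) Suppose $X$ is of finite type over $\Z$ and has a compactification satisfying \eqref{noreal}. The closure of a connected component of $X$ yields a compactification of that component which again satisfies \eqref{noreal}. So we may assume that $X$ is connected. If $X^\circ=\varnothing$, both sides vanish by Lemma~\ref{sheaves}. Otherwise Prop.~\ref{core} applies. This settles all odd $p$ for schemes of finite type over $\Z$.

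(Step 2) Let $p=2$ and $X$ be of finite type over $\Z$. Consider the conics in $\mathbf P^2_\Z$
\[
C_2\colon x^2+y^2+z^2=0,\qquad C_3\colon x^2+xy+y^2+z^2=0 .
\]
The conic $C_n$ is flat over $\Z$, is smooth over $\Z[\frac1n]$, and has no real points.

Suppose $n\in\{2,3\}$ is invertible on $X$. Then $X\times C_n$ is regular and has proper fiber at $2$. Its compactification $Y\times C_n$ has no real points. So $\Perf(X\times C_n)$ is good by Step 1. The projection $q\colon X\times C_n\to X$ satisfies $Rq_*\OO=\OO$. Hence $q^*$ and $Rq_*$ exhibit $\Perf X$ as a retract of $\Perf(X\times C_n)$, and $\Perf X$ is good.

For general $X$, this applies to $X[\frac12]$, $X[\frac13]$ and $X[\frac16]$. Let $Z=X\otimes\F_3$. Then $\Perf_ZX=\Perf_Z(X[\frac12])$ is good, and hence so is $\Perf X$.

Finiteness of the homotopy groups of $L\Ki/p$ passes to retracts and extensions. So for every $p$ and every $X$ of finite type over $\Z$ as in the theorem, the pairing modulo $p$ is a perfect pairing of finite groups. The opposite adjoint is therefore an equivalence too, and the duality is mutual.

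(Step 3) Let $X=\bigcap X_i$ with the $X_i$ regular, and suppose $p$ is invertible on $X$. We may assume it is invertible on all $X_i$. Choose compactifications $(Y_i,D_i)$ with $X_i$ dense in $Y_i$, so that their dimensions are bounded. By Lemma~\ref{inf},
\[
K(\LC_{X_i})/p\simeq\Sigma\fib\big(\Ki(Y_i)\to\Ki(D_i)\big)/p .
\]
By Lemma~\ref{QL}, the fibers of $K(\LC_{X_i})/p\to LK(\LC_{X_i})/p$ are uniformly bounded above. So their limit is bounded above, and is killed by $L$. With Cor.~\ref{loc}(2) we get
\[
LK(\LC_X)/p\simeq\lim_iLK(\LC_{X_i})/p .
\]
On the other side, $LK(X)/p=\colim_iLK(X_i)/p$. Thus $\alpha_X/p$ is the limit of the equivalences $\alpha_{X_i}/p$.

(Step 4) In general put $W=X\otimes\F_p$. For large $i$ we have $W=X_i\otimes\F_p$ and $\Perf_WX=\Perf_WX_i$. This category is good by Steps 1 and 2, applied to $X_i$ and $X_i[\frac1p]$. Also $\Perf X[\frac1p]$ is good by Step 3. Hence $\Perf X$ is good.
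\end{proof}

\subsection{Consequences and complements}

\begin{corollary}\label{transfers}
Let $g\colon X\to X'$ be a morphism of regular arithmetic schemes.
\begin{enumerate}
\item There is a pushforward $\LC_X\to\LC_{X'}$. Under $\alpha$ it is dual to $g^*$.
\item If $g$ is proper, there is a pullback $\LC_{X'}\to\LC_X$. Under $\alpha$ it is dual to $g_*$.
\item The assignment $U\mapsto K(\LC_U)$ is a Zariski cosheaf on $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), apply $\LC(-)$ to $g^*$ and $Rg_*$ and use the naturality of $\alpha$. The functor $Rg_*$ preserves perfect complexes because $X'$ is regular. For (3), the Mayer--Vietoris property follows from Cor.~\ref{loc}(1), since $\Perf_WU$ depends only on a neighborhood of $W$.
\end{proof}

Together with Theorem~\ref{A}, this proves parts (1), (2), (3) and (5) of the conjecture in \cite[\S8.5]{Bra23}, including their versions over finite fields. For part (4), see Remark~\ref{motivic}.

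\begin{corollary}\label{singular}
Let $X$ be a regular arithmetic scheme on which $p$ is invertible. For every closed subscheme $W\subseteq X$, however singular,
\[
LK(\LC_{X,W})\simeq I_{\Z_p}LK(\Coh W).
\]
\end{corollary}

\begin{proof}
The category $\Perf_WX$ is good, and its $K$-theory is $K(\Coh W)$ by d\'evissage.
\end{proof}

\begin{corollary}\label{numberrings}
Let $F$ be a number field, $S$ any nonempty set of finite places, and $p$ any prime. Let $\mathsf{LCA}^\circ_{\OO_S}$ be the category of locally compact $\OO_S$-modules modulo real vector spaces. Then
\[
LK(\mathsf{LCA}^\circ_{\OO_S})\simeq LK(\LC_{\Spec\OO_S})\simeq I_{\Z_p}L\Ki(\OO_S).
\]
\end{corollary}

\begin{proof}
By \cite[\S6]{Bra23}, $K(\mathsf{LCA}^\circ_{\OO_S})$ is the cofiber of the map from $K(\OO_S)$ to the restricted product $\prod'_{v\in S}(K(F_v):K(\OO_v))$. The maps $K(\OO_F)\to K(\OO_S)$ and $\prod_{v\in S}K(\OO_v)\to\prod'_{v\in S}(K(F_v):K(\OO_v))$ have the same cofiber $\bigoplus_{v\in S}\Sigma K(\kappa(v))$. Hence
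\[
K(\mathsf{LCA}^\circ_{\OO_S})\simeq\cofib\Big(K(\OO_F)\to\prod_{v\in S}K(\OO_v)\Big).
\]
By Theorem~\ref{B} and Cor.~\ref{loc}(2), $K(\LC_{\Spec\OO_S})$ is given by the same formula with $\lim_nK(\OO_v/\mathfrak m_v^n)$ in place of $K(\OO_v)$. The two agree modulo $p$ by (K4). Finally $\OO_S\otimes\F_p$ is finite, so Theorem~\ref{A} applies.
\end{proof}

\subsection{Expectations}
We expect $\alpha_X$ to be an equivalence for every arithmetic scheme, and we have not proved this. For singular $X$, Prop.~\ref{compare} has to be replaced by a computation in $G$-theory. If $X\otimes\F_p$ is not proper, Theorem~\ref{B} still holds for regular $X$, but Lemma~\ref{inf} is no longer available near the boundary of that fiber. The missing ingredient there is a duality between $\TC(X)$ and its compactly supported version.

\appendix
\section{Proof of Theorem~\ref{C}}\label{app}

Let $Y=\mathbf P^2_{\F_\ell}$, let $D$ be the line at infinity, and let $\widehat Y$ be the formal completion along $D$. The formal scheme $\widehat Y$ is covered by two copies of $\operatorname{Spf}\F_\ell[x][[t]]$.

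\begin{proof}[Proof of Theorem~\ref{C}]
(Step 1) Take compact objects in Prop.~\ref{compare}. This identifies $\Fun_\Z(\Perf X,\Calk\Z)$ with the full subcategory of $\Calk Y$ on which $s$ is invertible. The latter is $\mathsf N/\Perf Y$, where $\mathsf N\subseteq\QC(Y)^{\omega_1}$ consists of the $M$ for which $\cofib(s\colon M\to M(D))$ is perfect.

Completion $\mathsf N\to\Perf\widehat Y$ has the fully faithful left adjoint $R\Gamma_D$. Its kernel is $\QC(X)^{\omega_1}$, whose $K$-theory vanishes. So there is a fiber sequence
\begin{equation}\label{small}
K(Y)\longrightarrow K(\Perf\widehat Y)\longrightarrow K(\Fun_\Z(\Perf X,\Calk\Z)).
\end{equation}

For a line bundle $\mathcal L$ on $\widehat Y$, the image of $[\mathcal L]$ lifts to $K_0(\Fun_\Z(\Perf X,\T))$. To see this, consider the functor
\[
\Perf_DY\to\Perf\Z\subseteq\widetilde\T,\qquad P\mapsto R\Gamma(P\otimes\mathcal L).
\]
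Extend it to $\Perf Y$ by the object of $\mathsf A_2$ from Step 2 of Lemma~\ref{exact}. The resulting functor to $\T$ kills $\Perf_DY$, so it factors through $\Perf X$. Its image in $\Calk Y$ is $R\Gamma_D\mathcal L$.

The group $\pi_0(LK(Y)/p)$ is finite. By \eqref{small}, it suffices to show that line bundles span an infinite subgroup of $\pi_0(LK(\Perf\widehat Y)/p)$.

(Step 2) By regularity, $\Perf\widehat Y$ has a bounded $t$-structure with heart $\Coh\widehat Y$. So the two have the same connective $K$-theory \cite{Bar15}, and hence the same $LK$.

Let $\mathsf M$ be the quotient of $\Coh\widehat Y$ by the sheaves of rank zero. Every object of $\mathsf M$ has finite length. By d\'evissage, $K(\mathsf M)$ is the sum of the $K$-theories of the endomorphism rings of its simple objects. Line bundles are simple, and their endomorphism ring is the field $\mathcal M$ of meromorphic functions on $\widehat Y$. The unit is nonzero in $\pi_0(LK(\mathcal M)/p)$, as one sees over an algebraic closure.

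Hence line bundles which are pairwise non-isomorphic in $\mathsf M$ are linearly independent in $\pi_0(LK(\Perf\widehat Y)/p)$. It remains to find infinitely many of them.

(Step 3) Let $\Pic^0(nD)$ be the kernel of $\Pic(nD)\to\Pic(D)$. For $n\geq2$, the map $\Pic^0(nD)\to\Pic^0((n-1)D)$ is surjective with kernel $H^1(\mathbf P^1,\OO(1-n))$. So
\[
\#\Pic^0(nD)=\ell^{(n-1)(n-2)/2}.
\]
Every element of the compact group $\Pi:=\lim_n\Pic^0(nD)$ comes from a line bundle on $\widehat Y$. Let $\Pi_0\subseteq\Pi$ be the subgroup of classes of line bundles that are isomorphic to $\OO$ in $\mathsf M$.

Such a line bundle $\mathcal L$ receives a nonzero map from a nonzero ideal sheaf. Passing to reflexive hulls, which are invertible by regularity, we get
\[
\mathcal L\cong\OO(\Delta-\Delta'+mD),
\]
where $\Delta,\Delta'$ are effective Cartier divisors on $\widehat Y$ not containing $D$. If they have degrees $e,e'$ on $D$, then $m=e'-e$.

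There are finitely many effective divisors of degree $e$ on $D$. An effective Cartier divisor of degree $e$ on $nD$ has at most $\ell^e$ lifts to $(n+1)D$, since the lifts form a torsor under the sections of a line bundle on a finite scheme of length $e$. So for fixed $e,e'$, the classes above have $O(\ell^{(e+e')n})$ images in $\Pic^0(nD)$.

As $\#\Pic^0(nD)$ grows much faster, these classes form a null set for the Haar measure of $\Pi$. Taking the union over $e$ and $e'$, the subgroup $\Pi_0$ is a null set. It therefore has infinite index. Representatives of distinct cosets are pairwise non-isomorphic in $\mathsf M$.

This proves the first assertion. The second follows because $LK(X)/p$ has finite homotopy groups.
\end{proof}

\end{document}
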